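# Effective Stembridge stability: a finite criterion and sharp thresholds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sam and Snowden proved that if the Kronecker coefficients $g(d\theta)$ all equal $1$, then $g(\omega+d\theta)$ is eventually constant for every triple of partitions $\omega$. We replace the hypothesis by a condition on two coefficients. We also give, for every stable $\theta$, an explicit stabilisation threshold that is linear in $|\omega|$, with a constant depending only on the two smallest lengths in $\theta$. For arbitrary $\theta$, the same threshold gives the onset of quasi-polynomiality. Our constants are exponential in the smallest length, and we show that this is necessary. Along the way we prove that every Ehrhart function of a rational polytope is a stretched Kronecker coefficient.

## 1. Introduction

A *triple* $\theta=(\alpha,\beta,\gamma)$ consists of three partitions of the same integer $|\theta|$, and $g(\theta)$ denotes its Kronecker coefficient. A triple $\theta$ is *weakly stable* if $g(d\theta)=1$ for all $d\ge1$. It is *stable* if $g(\theta)>0$ and $g(\omega+d\theta)$ is eventually constant in $d$ for every triple $\omega$. In that case, $\operatorname{st}_\theta(\omega)$ is the least $D\geq 0$ such that this sequence is constant for $d\ge D$.

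### Previous results

Stembridge [Ste] showed that stable triples are weakly stable and conjectured the converse. Sam and Snowden [SS] proved it. Paradan [Pa] extended it to general branching problems and computed the limit. Pelletier [Pe] gave another proof, in which the sequence is constant once one semistable locus is contained in another.

To my knowledge, the quantitative results are the following.

* **Thresholds.** Explicit bounds on $\operatorname{st}_\theta$ are known only for special families. These include $((1),(1),(1))$ [Br, V1, BOR, Pe] and $((1^k),(1^k),(k))$ [PP], the latter also treated for $k=2$ in [Pe]. Manivel [Ma, §3.2] remarks that his method, which covers additive triples, could in principle be made effective, presumably with bounds far from sharp.
* **Recognising stability.** The condition $g(\theta)=1$ is not sufficient. Sam and Snowden observe that stability can be decided by computing the Krull dimension of a ring of invariants.
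* **Arbitrary directions.** The function $g(\omega+d\theta)$ is a quasi-polynomial for large $d$ [MS, SS]. If some multiple of $\theta$ has a nonzero coefficient, Derksen's degree bounds provide one with stretching factor $\exp(O(n^2\log(n|\theta|)))$, where $n$ is the largest length in $\theta$ [BFG, Prop. 2.5].

### New results

Let $2\le p\le q$. A nonzero triple $(\alpha,\beta,\gamma)$ has *type $(p,q)$* if $\ell(\alpha)\le p$ and $\ell(\beta)\le q$. There is no condition on $\gamma$. Since $g$ is symmetric, we may take $\alpha,\beta$ to be the two shortest partitions. Put

$$\Delta=\Delta(p,q)=\left\lfloor\Big(\frac{2p+2q}{p-1}\Big)^{p-1}\right\rfloor .$$

In particular $\Delta(p,p)<4^p$.

**Theorem A.** *Let $\theta$ have type $(p,q)$. Suppose that $g(\theta)>0$ and that $g(N\theta)=1$ for one integer $N\ge p^2q^2\Delta$. Then $\theta$ is stable, and for every triple $\omega$,*

$$\operatorname{st}_\theta(\omega)\le 6\Delta\,|\omega| .$$

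Every stable triple of type $(p,q)$ satisfies the hypothesis. The bound does not depend on $|\theta|$ or on the lengths of the partitions in $\omega$. For the special families listed above, the tailored bounds remain finer.

**Theorem B.** *Let $\theta$ be any triple of type $(p,q)$.*

1. *For every triple $\omega$ there are polynomials $Q_\zeta$, indexed by the roots of unity of order at most $\Delta$, such that $g(\omega+d\theta)=\sum_\zeta Q_\zeta(d)\zeta^d$ for all $d>6\Delta|\omega|$.*
2. *If $g(d\theta)>0$ for some $d\ge1$, then $g(d\theta)>0$ for some $1\le d\le p^2q^2\Delta$.*

The next two theorems give lower bounds.

**Theorem C.** *For all $2\le p\le q$ there are a stable triple $\theta$ of type $(p,q)$ and a triple $\omega\ne0$ with*

$$\operatorname{st}_\theta(\omega)\ge\frac14\Big(\frac q{p-1}\Big)^{p-1}|\omega| .$$

*There is also a stable $\theta$ of type $(p,p)$, with $|\theta|\le p^4$, for which $\operatorname{st}_\theta\big((1,1),(1,1),(2)\big)$ is at least the Fibonacci number $F_{2p-2}$.*

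Thus the constant $6\Delta$ is optimal up to a factor $6\cdot4^{p}$. For fixed $p$, the best constant has order exactly $q^{p-1}$.

**Theorem D.** *For every nonempty rational polytope $\Pi\subset\mathbb R^t$ there is a triple $\theta$ with $g(d\theta)=\#(d\Pi\cap\mathbb Z^t)$ for all $d\ge1$. Moreover, for $n\ge1$ and $M\ge2$ there are triples $\theta,\theta'$ of type $(n+6,\,4n(M+1))$ with*

$$g(d\theta)=1+\lfloor d/M^n\rfloor,\qquad g(d\theta')=\begin{cases}1&\text{if }M^n\mid d,\\0&\text{otherwise.}\end{cases}$$

For $12\le p\le q$, take $n=\lfloor p/12\rfloor$ and $M=\lfloor 3q/p\rfloor-1\ge 3q/(2p)$. This shows that the best possible replacement for $p^2q^2\Delta$, in Theorem A or in Theorem B(2), is $\exp\big(\Theta(p\log(2q/p))\big)$. We do not determine the constant in this exponent.

## 2. The stabilisation threshold

Let $W=\mathbb C^{n_1}\otimes\mathbb C^{n_2}\otimes\mathbb C^{n_3}$ and $G=\mathrm{GL}_{n_1}\times \mathrm{GL}_{n_2}\times \mathrm{GL}_{n_3}$. Let $B\subset G$ be the lower triangular subgroup. We take the $n_i$ large enough to regard the triples under discussion as vectors in $\mathbb Z^{n_1+n_2+n_3}$. The standard basis of this lattice is written $e_i,e'_j,e''_k$, and we put $\varepsilon_{ijk}=e_i+e'_j+e''_k$.

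An integer vector $\eta$ defines a character $\chi_\eta$ of $B$. A rational function $h$ on $W$ has *weight* $\eta$ if $h(bx)=\chi_\eta(b)h(x)$ for all $b\in B$. Let $H_\eta$ be the space of polynomials of weight $\eta$.

By Schur–Weyl duality, $\mathbb C[W]=\bigoplus_\eta (V_\eta^*)^{\oplus g(\eta)}$, where $V_\eta$ is the irreducible module of highest weight $\eta$. Hence $\dim H_\eta=g(\eta)$ if $\eta$ is a triple, and $H_\eta=0$ otherwise. Giving $x_{ijk}$ the multidegree $\varepsilon_{ijk}$ makes every element of $H_\eta$ homogeneous of multidegree $\eta$.

For $x\in W$ put

$$K(x)=\operatorname{cone}\{\varepsilon_{ijk}:x_{ijk}\ne0\},\qquad C(x)=\bigcap_{b\in B}K(bx).$$

There are finitely many possible supports, so $C(x)$ is a rational polyhedral cone. The next lemma is the known description of moment polytopes by supports (cf. [Fr]).

**Lemma 1.**

(a) *If $h\in H_\eta$ and $h(x)\ne0$, then $\eta\in C(x)$.*

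(b) *If a nonzero triple $\eta$ lies in $C(x)$, then $h(x)\neq0$ for some $k\ge1$ and some $h\in H_{k\eta}$.*

*Proof.* (a) For each $b\in B$ we have $h(bx)\neq 0$, so some monomial of $h$ is nonzero at $bx$.

(b) Let $n=|\eta|$, and let $v\in V_\eta^*$ be a $B$-eigenvector with character $\chi_\eta^{-1}$. If $F$ is a homogeneous $G$-invariant of degree $k$ on $W^{\otimes n}\otimes V_\eta^*$, then $y\mapsto F(y^{\otimes n}\otimes v)$ belongs to $H_{k\eta}$.

If the conclusion fails, $x^{\otimes n}\otimes v$ therefore lies in the null cone. By the Hilbert–Mumford criterion, some one-parameter subgroup $\sigma$ sends it to $0$. This property is preserved when $\sigma$ is conjugated inside its associated parabolic subgroup $P(\sigma)$. Since $P(\sigma)\cap B$ contains a maximal torus of $G$, we may assume that $\sigma=b^{-1}\tau b$ with $b\in B$ and $\tau$ diagonal.

Then $n\langle\tau,\varepsilon_{ijk}\rangle>\langle\tau,\eta\rangle$ whenever $(bx)_{ijk}\ne0$. But $\eta\in K(bx)$ is a nonnegative combination of these $\varepsilon_{ijk}$, with coefficients summing to $n$. This is a contradiction. ∎

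We now bound the normals to the cones $K(x)$. Determinant bounds for facet normals are also used in [BCMW]. Here we need a bound independent of the third dimension.

**Lemma 2.** *Let $r\ge1$, and let $\mathcal E$ be the matrix with columns $\varepsilon_{ijk}\in\mathbb Z^{p+q+r}$, where $i\le p$, $j\le q$, $k\le r$.*

(a) *Every minor of $\mathcal E$ has absolute value at most $\Delta$.*

(b) *Suppose that an integer vector $\theta$ is not in the cone spanned by a set $E$ of columns. Then there is an integer vector $\tau$, nonnegative on $E$, with $\|\tau\|_\infty\le\Delta$ and $\langle\tau,\theta\rangle\le-1$.*

*Proof.* (a) The rows come in three kinds, and rows of the same kind have disjoint supports. Consider a nonsingular $m\times m$ submatrix. After expanding along rows containing a single $1$, we may assume that every row contains at least two. Then at most $m/2$ rows are of the third kind, so $m\le 2p+2q$.

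If all $p$ rows of the first kind occur, their sum is the all-ones row. In that case, replace one of them by this sum minus the rows of the second kind that occur. The determinant is unchanged. The new row is a $0/1$ row whose support is disjoint from those of the second kind, and we count it among them.

There remain $s\le p-1$ rows of the first kind, with supports of sizes $m_1,\dots,m_s$, where $\sum m_i\le m$. The other rows form a submatrix of the incidence matrix of a bipartite multigraph, which is totally unimodular. If $s=0$ we are done. Otherwise, expansion along these $s$ rows gives

$$|\det|\le m_1\cdots m_s\le\Big(\frac{2p+2q}{s}\Big)^s\le\Big(\frac{2p+2q}{p-1}\Big)^{p-1}.$$

The last step holds because $(c/s)^s$ is increasing for $0<s\le c/e$.

(b) By Farkas' lemma, the dual cone of $E$ contains a vector that is negative on $\theta$. Intersect the dual cone with a closed orthant containing this vector. The result is a pointed cone, and one of its extreme rays is negative on $\theta$. By Cramer's rule, this ray is spanned by a vector whose entries are, up to sign, minors of $(\mathcal E\mid I)$. These are bounded by $\Delta$, by (a). ∎

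**Proposition 3.** *Let $\theta$ have type $(p,q)$, let $\omega$ be a triple, and let $t\in\mathbb R$. If $\theta\notin C(x)$ and $\omega+t\theta\in C(x)$, then $t\le6\Delta|\omega|$.*

*Proof.* We may assume $t\geq0$. Let $r=\ell(\gamma)$, and let $x^0$ be the initial $p\times q\times r$ corner of $x$. Since $B$ is lower triangular, $(bx)^0=b^0x^0$, where $b^0$ consists of the corresponding corners of $b$. Thus polynomials of weight $k\theta$ on the corner pull back to elements of $H_{k\theta}$. Lemma 1 now gives $\theta\notin C(x^0)$.

Choose $b\in B$ such that $y=bx$ satisfies $\theta\notin K(y^0)$. Take $\tau$ as in Lemma 2(b) for the support of $y^0$. Extend $\tau$ by giving it the value $2\Delta$ on all remaining coordinates.

If $(i,j,k)$ is outside the corner, then $\langle\tau,\varepsilon_{ijk}\rangle\ge2\Delta-\Delta-\Delta=0$. So $\tau$ is nonnegative on $K(y)$, which contains $C(x)$. The entries of $\omega$ are nonnegative and sum to $3|\omega|$. Hence

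$$0\le\langle\tau,\omega+t\theta\rangle\le6\Delta|\omega|-t. \qquad ∎$$

Proposition 3 is a uniform quantitative version of Pelletier's inclusion of semistable loci.

**Proposition 4.** *A weakly stable triple $\theta$ of type $(p,q)$ is stable, and $\operatorname{st}_\theta(\omega)\le 6\Delta|\omega|$ for all $\omega$.*

*Proof.* Let $f$ span $H_\theta$, so that $H_{k\theta}=\mathbb Cf^k$. By Lemma 1, $f(x)=0$ implies $\theta\notin C(x)$. Write $f=\prod f_i^{a_i}$ with pairwise nonproportional irreducible factors $f_i$.

Put $D=6\Delta|\omega|$. Let $d\ge D$ and $0\ne h\in H_{\omega+d\theta}$. Write

$$\min_i\frac{\operatorname{ord}_{f_i}(h)}{a_i}=\frac uv$$

with integers $u\geq 0$ and $v\ge1$. Then $h^v/f^u$ is a polynomial of weight $v\omega+(vd-u)\theta$, and some $f_i$ does not divide it. It is therefore nonzero at some point $x$ with $f(x)=0$.

Lemma 1(a) and Proposition 3 give $d-u/v\le D$. So $f^{d-D}$ divides $h$. Hence multiplication by $f^{d-D}$ is an isomorphism $H_{\omega+D\theta}\to H_{\omega+d\theta}$. ∎

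## 3. Proof of Theorem B(1)

Put $D=6\Delta|\omega|$.

**Step 1. For each $x$, the condition $\omega+t\theta\in C(x)$ is independent of $t>D$.**

Suppose that it holds for some $t>D$. Then $\theta\in C(x)$ by Proposition 3. So the set of $t\ge0$ for which it holds is a half-line $[t_0,\infty)$, with $t_0$ rational.

Assume that $t_0>D$. One of the finitely many inequalities defining the cones $K(bx)$ is then tight at $t_0$ and violated for $t<t_0$. Thus there are a point $y=bx$ and a vector $\tau$, nonnegative on $K(y)$, with

$$\langle\tau,\omega+t_0\theta\rangle=0<\langle\tau,\theta\rangle .$$

Obtain $z$ from $y$ by setting to zero the entries with $\langle\tau,\varepsilon_{ijk}\rangle>0$. By Lemma 1, some $h\in H_{k(\omega+t_0\theta)}$ with $k\geq1$ is nonzero at $y$. A monomial of $h$ that is nonzero at $y$ involves only entries with $\langle\tau,\varepsilon_{ijk}\rangle=0$. Therefore $h(z)=h(y)\ne0$, and $\omega+t_0\theta\in C(z)$.

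On the other hand $K(z)\subset\tau^\perp$, so $\theta\notin C(z)$. This contradicts Proposition 3.

**Step 2. The function $g(\omega+d\theta)$ is a quasi-polynomial for $d>D$.**

We use Teleman's theorem [Te]. It states that if $L$ is an ample $G$-linearised line bundle on a smooth projective variety $X$, with GIT quotient $\pi:X^{ss}(L)\to Y$, then $H^i(X,L)^G\cong H^i(Y,\pi_*^GL)$ for all $i$. Here $\pi_*^G$ is the invariant direct image.

Let $P\supset B$ be the largest parabolic subgroup to which $\chi_\omega$ and $\chi_\theta$ extend, and let $X=\mathbb P(W)\times G/P$. For $\eta\in\mathbb N\omega+\mathbb N\theta$, let $L_\eta$ be the external product of $\mathcal O(|\eta|)$ with the line bundle on $G/P$ whose space of sections is $V_\eta$. Restriction to $\mathbb P(W)\times\{eP\}$ identifies $H^0(X,L_\eta)^G$ with $H_\eta$.

For $d\ge1$, the bundle $L_{\omega+d\theta}$ is ample and has no higher cohomology. By Lemma 1, the point $([x],eP)$ is semistable for it exactly when $\omega+d\theta\in C(x)$. Every $G$-orbit contains a point of this form. By Step 1, the semistable locus $X^\circ$ is thus the same for all $d>D$.

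If $X^\circ$ is empty, the coefficients vanish for $d>D$. Otherwise, let $\pi:X^\circ\to Y$ be the quotient. Then

$$g(\omega+d\theta)=\chi(Y,\pi_*^GL_{\omega+d\theta})\qquad(d>D).$$

Suitable powers of $L_{\omega+(D+1)\theta}$ and $L_{\omega+(D+2)\theta}$ descend to $Y$. Hence $L_\theta^m|_{X^\circ}=\pi^*\mathcal N$ for some $m\geq1$ and some line bundle $\mathcal N$ on $Y$. For $d>D$ and $k\ge0$, the projection formula gives

$$g(\omega+(d+km)\theta)=\chi(Y,\pi^G_*L_{\omega+d\theta}\otimes\mathcal N^k).$$

This is a polynomial in $k$, by Snapper's theorem.

**Step 3. Only roots of unity of order at most $\Delta$ occur.**

This is the usual vector partition argument (cf. [BVW]). By Weyl's character formula, $g(\omega+d\theta)$ is a finite signed sum of terms $\dim\mathbb C[W]_{\delta+d\theta}$. The subscript denotes multidegree, and the vectors $\delta$ do not depend on $d$.

By Dickson's lemma, each $\bigoplus_{d\ge0}\mathbb C[W]_{\delta+d\theta}$ is a finitely generated module over $\bigoplus_{d\ge0}\mathbb C[W]_{d\theta}$. The latter is the Ehrhart ring of the polytope $\{z\ge0:\sum z_{ijk}\varepsilon_{ijk}=\theta\}$.

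The points of this polytope are supported on the $p\times q\times\ell(\gamma)$ corner. By Lemma 2(a), each vertex $z$ therefore has an integral multiple $m_zz$ with $1\le m_z\le\Delta$. The Ehrhart ring is finite over the subring generated by the corresponding monomials. So $\sum_dg(\omega+d\theta)t^d$ is a rational function with denominator $\prod_z(1-t^{m_z})$. Together with Step 2, this proves Theorem B(1). ∎

## 4. The finite criterion

We use two known facts.

* **(F1)** There is a finitely generated graded Cohen–Macaulay domain $R$ with $\dim R_d=g(d\theta)$ for all $d\geq 0$ [SS, §§1, 4.1].
* **(F2)** If $R\ne\mathbb C$, then $g(d\theta)$ is given by one quasi-polynomial for all $d\ge0$ ([MS, Cor. 2.12]; see [SS, §1.3]).

A graded Cohen–Macaulay algebra of Krull dimension $k\ge1$ has a Hilbert series of the form $\sum_jt^{a_j}/\prod_{i=1}^k(1-t^{d_i})$. Its Hilbert quasi-polynomial $Q$ therefore has degree less than $k$. In the expansion of this series at $t=\infty$, all nonzero coefficients have sign $(-1)^k$. For $d<0$, the coefficient of $t^d$ is $-Q(d)$ [Sta, Prop. 4.2.3]. Hence

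$$(-1)^{k-1}Q(d)\ge0\qquad(d<0).\tag{1}$$

The next lemma uses a band-limited test function in the style of Beurling and Selberg. Its bound is linear in the largest order of a root of unity, although the period of $Q$ may be much larger.

**Lemma 5.** *Let $Q(d)=\sum_\zeta Q_\zeta(d)\zeta^d$ be real-valued on $\mathbb Z$, where the $\zeta$ are roots of unity of order at most $\Delta$ and $\deg Q_\zeta<k$. Suppose that $Q(d)\ge0$ for $d>0$, and that (1) holds. If $Q(1)=\dots=Q(k\Delta)=0$, then $Q=0$.*

*Proof.* Choose an irrational $L$ with $\Delta<L<\Delta+1/k$. Define the entire functions

$$\psi(x)=\frac{\sin^2(\pi x/L)}{x},\qquad \varphi(x)=\frac{\sin^2(\pi x/L)}{x(x-L)\cdots(x-kL)} .$$

We have $\varphi(0)=0$. For integers $d>k\Delta$ we have $\varphi(d)>0$, and for integers $d<0$ we have $(-1)^{k-1}\varphi(d)>0$. So every term of $\sum_{d\in\mathbb Z}\varphi(d)Q(d)$ is nonnegative. It suffices to show that this sum is zero, since $Q(d)$ then vanishes for all $d>0$.

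Fix $\zeta$ and put $F=\varphi Q_\zeta$. Then $F(x)=O(x^{-2})$ on $\mathbb R$. Partial fractions give

$$F(x)=\sum_{j=0}^kc_j\psi(x-jL),\qquad\sum_jc_j=0 .$$

Direct integration gives

$$\psi(x)=\frac{\pi}{2i}\int_{-1/L}^{1/L}\operatorname{sgn}(\xi)e^{2\pi ix\xi}\,d\xi .$$

The Fourier transform of $F$ is therefore

$$\widehat F(\xi)=\frac{\pi}{2i}\operatorname{sgn}(\xi)\,\mathbf 1_{|\xi|\le1/L}\sum_jc_je^{-2\pi ijL\xi}.$$

Since $\sum c_j=0$, this function is continuous, and it vanishes at $0$ and for $|\xi|\ge1/L$.

Write $\zeta=e^{-2\pi i\xi_0}$. For $m\in\mathbb Z$, the number $\xi_0+m$ is either zero or of absolute value at least $1/\Delta>1/L$. Poisson summation gives

$$\sum_{d\in\mathbb Z}F(d)\zeta^d=\sum_{m\in\mathbb Z}\widehat F(\xi_0+m)=0.$$

Summing over $\zeta$ finishes the proof. ∎

Now let $\theta$ have type $(p,q)$, and assume $R\ne\mathbb C$. Let $k\geq1$ be the Krull dimension of $R$, and let $Q$ be its Hilbert quasi-polynomial. By Weyl's dimension formula,

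$$g(d\theta)\le\dim S_{d\gamma}(\mathbb C^{pq})=O\big(d^{\binom{pq}2}\big).$$

So $k\le\binom{pq}2+1\le p^2q^2$. By Theorem B(1), $Q$ involves only roots of unity of order at most $\Delta$.

**Proof of Theorem B(2).** By (F2), $Q(d)=g(d\theta)$ for $d\ge0$, and in particular $Q\ne0$. Lemma 5 shows that $Q(d)>0$ for some $1\le d\le k\Delta$. ∎

**Proof of Theorem A.** Choose $0\ne f\in R_1$. Multiplication by $f$ is injective, so $g(d\theta)$ is nondecreasing. It therefore equals $1$ for $0\le d\le N$.

The algebra $R/fR$ is Cohen–Macaulay of dimension $k-1$. By (F2), its Hilbert function in degrees $d\ge1$ is

$$\overline Q(d)=Q(d)-Q(d-1).$$

This vanishes for $1\le d\le N$. If $k=1$, then $R/fR$ is finite-dimensional, so $\overline Q=0$. If $k\ge2$, Lemma 5 with $k-1$ in place of $k$ gives $\overline Q=0$. Thus $\theta$ is weakly stable, and Proposition 4 applies. ∎

## 5. A reduction to lattice points

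Both lower bounds use the following lemma. It is a variant, with ties allowed, of the additive matrix construction of Manivel and Vallejo [Ma, V2].

Take real numbers $a_1<\dots<a_p$ and $a'_1<\dots<a'_q$. A *cell* $c=(i,j)$ has *level* $a_i+a'_j$, and we put $w(c)=e_i+e'_j$. Let $C_1,C_2,\dots$ be the sets of cells of equal level, in increasing order of level.

Fix integers $n_l\ge0$ and a vector $(\alpha',\beta')\in\mathbb Z^{p+q}$. Let $T$ be the polytope of nonnegative $p\times q$ matrices with row sums $\alpha'$, column sums $\beta'$, and sum $n_l$ on each $C_l$. Put

$$m_l=\sum_{l'>l}n_{l'},\qquad(\alpha,\beta)=(\alpha',\beta')+\sum_lm_l\sum_{c\in C_l}w(c).$$

Let $\gamma$ be the partition obtained by concatenating the blocks $(m_l+n_l,m_l,\dots,m_l)$ of length $|C_l|$.

**Lemma 6.** *If $T\ne\emptyset$, then $\theta=(\alpha,\beta,\gamma)$ is a triple, and $g(d\theta)=\#(dT\cap\mathbb Z^{pq})$ for all $d\geq1$.*

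*Proof.* Let the diagonal element $(a,a')\in\mathfrak{gl}_p\oplus\mathfrak{gl}_q$ act on $S_{d\gamma}(\mathbb C^p\otimes\mathbb C^q)$. The eigenspace for its smallest eigenvalue is the irreducible module of highest weight $d\gamma$ for the Levi subgroup $\prod_l\mathrm{GL}(\mathbb C^{C_l})$. This module is

$$Z=\bigotimes_l\Big(\det(\mathbb C^{C_l})^{\otimes dm_l}\otimes\operatorname{Sym}^{dn_l}\mathbb C^{C_l}\Big).$$

The raising operators of $\mathfrak{gl}_p\oplus\mathfrak{gl}_q$ strictly decrease the eigenvalue, so they annihilate $Z$.

Since $T\neq\emptyset$, the pairing $\langle(a,a'),(\alpha',\beta')\rangle$ equals $\sum_ln_l\cdot\operatorname{level}(C_l)$. It follows that the whole weight space of weight $d(\alpha,\beta)$ lies in $Z$. This weight space thus consists of highest weight vectors. Its monomial basis is indexed by $dT\cap\mathbb Z^{pq}$.

The weight space is nonzero for some $d\geq 1$, so $\alpha$ and $\beta$ are partitions of $|\gamma|$. For every $d$, its dimension is $g(d\theta)$. ∎

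## 6. Proof of Theorem C

Put $m=\lfloor(q-1)/(p-1)\rfloor\ge1$, so that $m+1\ge q/(p-1)$. Put $q'=m(p-1)+1\le q$ and $r=pq'$. We work in $W=\mathbb C^p\otimes\mathbb C^{q'}\otimes\mathbb C^r$.

**The triple.** We specify $a_1<\dots<a_p$ and $a'_1<\dots<a'_{q'}$ by their consecutive gaps. List the first $m$ gaps of $a'$, then the first gap of $a$, then the next $m$ gaps of $a'$, then the second gap of $a$, and so on. Assign strictly decreasing powers of $2$ to this list.

Each gap exceeds the sum of all later ones, and all levels are distinct. Order the cells $c_1<\dots<c_r$ by level, so that $c_1=(1,1)$. Put

$$\theta_k=\big(w(c_1)+\dots+w(c_k),\,(1^k)\big),\qquad\theta=\theta_1+\dots+\theta_r .$$

This is the triple of Lemma 6 when all $n_l=1$ and $T$ consists of the all-ones matrix. So $\theta$ is weakly stable, hence stable. Its size is $r(r+1)/2$.

Let $\Sigma$ be the monoid generated by the vectors $w(c)-w(c')$ with $c>c'$. Write $\delta\succeq\delta'$ if $\delta-\delta'\in\Sigma$. Put $U=e_p-e_{p-1}\in\Sigma$.

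**Lemma 7.** *Let $\omega=(\lambda,\mu,(n))$ be a triple and let $N\in\mathbb N$. If $(\lambda,\mu)-n\,w(c_1)\succeq NU$, then $\operatorname{st}_\theta(\omega)\ge N$.*

*Proof.* View $x\in W$ as an $r\times r$ matrix with rows $c_1,\dots,c_r$. The group $B$ acts by $x\mapsto(b_1\otimes b_2)\,x\,b_3^{\mathsf T}$, and $b_1\otimes b_2$ is lower triangular. The leading principal minors $f_k$ are irreducible and have weights $\theta_k$. So $f=f_1\cdots f_r$ spans $H_\theta$.

*We first construct, for every $\delta\in\Sigma$, a nonzero $y_\delta\in\mathbb C[W][1/f]$ of weight $(\delta,0)$.*

Where $f(x)\ne0$, factor $x$ as a lower unitriangular matrix $u$ times an upper triangular matrix. Let $u'$ be the principal submatrix of $u$ on the cells $(i,1)$, and $u''$ the one on the cells $(1,j)$. If $t_i$ is the diagonal part of $b_i$, then $B$ acts by

$$u\mapsto(b_1\otimes b_2)u(t_1\otimes t_2)^{-1},\qquad u'\mapsto b_1u't_1^{-1},\qquad u''\mapsto b_2u''t_2^{-1}.$$

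So $y=(u'\otimes u'')^{-1}u$ transforms by conjugation by $t_1\otimes t_2$. Its entry $y_{cc'}$ lies in $\mathbb C[W][1/f]$ and has weight $(w(c)-w(c'),0)$.

Suppose that $c>c'$, and that these cells are not both of the form $(i,1)$ or both of the form $(1,j)$. At $x=I+E_{cc'}$, the matrices $u'$ and $u''$ are identities, so $y_{cc'}=1$. In the excluded cases, replacing the common index $1$ by $2$ gives an admissible pair with the same difference $w(c)-w(c')$. Products of these entries give the required $y_\delta$.

*Next we examine the poles.*

Write $y_\delta=h\prod_kf_k^{-n_k}$, where $n_k\in\mathbb Z$ and $h$ is a polynomial coprime to $f$. The weight $(\delta,0)+\sum n_k\theta_k$ of $h$ must be a triple. Its third component is $\sum n_k(1^k)$, so all $n_k\ge0$.

For $\delta=U$, some $n_k$ with $k\ge2$ is positive. Otherwise $h$ would have weight $((n_1)+U,(n_1),(n_1))$. This is impossible, since $g(\kappa,(n_1),(n_1))=0$ unless $\kappa=(n_1)$.

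Now write $(\lambda,\mu)-n\,w(c_1)=NU+\delta$ with $\delta\in\Sigma$. The function

$$\Phi=f_1^n\,y_U^N\,y_\delta$$

has weight $\omega$, and its order along some $f_k$ is at most $-N$.

Let $D=\operatorname{st}_\theta(\omega)$. For large $d$ we have $f^d\Phi\in H_{\omega+d\theta}$, and this space equals $f^{d-D}H_{\omega+D\theta}$ by comparison of dimensions. So $f^D\Phi$ is a polynomial. Since $f$ is squarefree, $D\ge N$. ∎

**Applying the lemma.** For $1\le s\le p$ put

$$U_s=e_p-e_s,\qquad V_s=e'_{q'}-e'_{(s-1)m+1}.$$

These vectors lie in $\Sigma$, with $U_{p-1}=U$ and $U_p=V_p=0$.

Let $1\le s\le p-1$ and $(s-1)m<j\le sm$. Our choice of gaps gives the inequalities of cells $(s,j+1)>(p,j)$ and $(s+1,sm+1)>(s,q')$. Thus

$$e'_{j+1}-e'_j\succeq U_s,\qquad e_{s+1}-e_s\succeq V_{s+1}.\tag{2}$$

It follows that

$$V_s\succeq V_{s+1}+mU_s,\qquad U_s\succeq U_{s+1}+V_{s+1}.\tag{3}$$

Hence $U_s\succeq(m+1)U_{s+1}$, and so $U_1\succeq(m+1)^{p-2}U$.

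Take $\omega=((m+1),(1^{m+1}),(m+1))$. By (2), the vector in Lemma 7 satisfies

$$\sum_{j=1}^{m+1}(e'_j-e'_1)\succeq\binom{m+1}2U_1\succeq\frac m2(m+1)^{p-1}U .$$

Since $m/2\ge(m+1)/4=|\omega|/4$, we obtain

$$\operatorname{st}_\theta(\omega)\ge\frac14(m+1)^{p-1}|\omega|\ge\frac14\Big(\frac q{p-1}\Big)^{p-1}|\omega| .$$

Finally let $q=p$, so that $m=1$ and $|\theta|\le p^4$. Induction using (3) gives $U_{p-s}\succeq F_{2s-1}U$ and $V_{p-s}\succeq F_{2s}U$ for $1\le s\le p-1$. For $\omega=((1,1),(1,1),(2))$, the vector in Lemma 7 satisfies

$$(e_2-e_1)+(e'_2-e'_1)\succeq V_2+(e'_2-e'_1)=V_1\succeq F_{2p-2}U .$$

This proves the second assertion. ∎

## 7. Proof of Theorem D

The next statement is a Kronecker analogue of the De Loera–Onn universality theorem for transportation polytopes [DO].

**Proposition 8.** *Let $E$ be an integer $n\times t$ matrix with no zero column. Let $\delta\in\mathbb Z^n$, and let $c_1,\dots,c_t$ be positive integers. Suppose that*

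$$\Pi=\{z\in\mathbb R^t:Ez=\delta,\ 0\le z_s\le c_s\text{ for all }s\}$$

*is nonempty. Then there is a triple $\theta=(\alpha,\beta,\gamma)$ with $\ell(\alpha)\le n+6$ and $\ell(\beta)\le4\sum_{i,s}|E_{is}|$ such that $g(d\theta)=\#(d\Pi\cap\mathbb Z^t)$ for all $d\ge1$.*

*Proof.* We realise $\Pi$ as a polytope $T$ of Lemma 6. Rows and columns are understood to be sorted by their values of $a$ and $a'$. Choose real numbers $\xi_1,\dots,\xi_4$ such that $1,\xi_1,\dots,\xi_4$ are linearly independent over $\mathbb Q$.

*Rows.* The rows are $0,1,\dots,n+1$ and four more, $X,X',Y,Y'$. Set

$$a_i=i,\qquad a_X=\xi_3+\xi_1,\quad a_{X'}=\xi_3,\qquad a_Y=\xi_4+\xi_2,\quad a_{Y'}=\xi_4 .$$

Put $u_i=e_{i+1}-e_i$ for $0\le i\le n$, and define

$$\rho_s=\sum_{i=1}^nE_{is}(u_i-u_0),\qquad k_s=\sum_{i=1}^n|E_{is}|\geq1 .$$

Thus $\rho_s$ is a sum of $k_s$ vectors of the form $u_i$ and $k_s$ vectors of the form $-u_i$.

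*Columns.* For each $s$, take the $4k_s$ lattice points

$$v=(v_0,v_1,v_2),\qquad 0\le v_1<k_s,\quad v_0\in\{v_1,v_1+1\},\quad v_2\in\{2s,2s+1\}.$$

These points, over all $s$, are the columns. Set $a'_v=v_0+v_1\xi_1+v_2\xi_2$.

The points belonging to $s$ form a directed cycle $\Gamma_s$ of unit steps. The cycle starts at $(0,0,2s)$ and climbs the staircase by increasing $v_0$ and $v_1$ alternately. It then increases $v_2$, descends the staircase, and decreases $v_2$.

*Labels.* Label each edge $v\to v'$ by a pair of rows $(i,i')$ with $a_i+a'_v=a_{i'}+a'_{v'}$, as follows.

* The $k_s$ steps increasing $v_0$ receive the labels $(i+1,i)$, one for each summand $u_i$ of $\rho_s$.
* The $k_s$ steps decreasing $v_0$ receive the labels $(i,i+1)$, one for each summand $-u_i$.
* Steps increasing $v_1$ receive $(X,X')$, and steps decreasing it receive $(X',X)$.
* The step increasing $v_2$ receives $(Y,Y')$, and the step decreasing it receives $(Y',Y)$.

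The sum of $e_i-e_{i'}$ over the edges of $\Gamma_s$ is $\rho_s$.

*The two cells $(i,v)$ and $(i',v')$ of an edge form an entire level set.* Indeed, the coefficients of $\xi_3$ and $\xi_4$ in a level determine whether its cells lie in the numbered rows, in $\{X,X'\}$, or in $\{Y,Y'\}$. In the last two cases there are at most two cells, one per row. In the first case the level also determines $(v_1,v_2)$. Only two columns have these coordinates, so again there are at most two cells.

Different edges give different level sets, because their pairs of endpoints differ.

*The polytope.* Prescribe the sum $c_s$ on the level set of each edge of $\Gamma_s$, and the sum $0$ on all other level sets. Prescribe the column sum $c_s$ for each column of $\Gamma_s$.

The two cells of an edge $e$ of $\Gamma_s$ then carry entries $z_e$ at the tail and $c_s-z_e$ at the head, with $0\le z_e\le c_s$. The column sums say exactly that $z_e$ is constant along $\Gamma_s$. Call this constant $z_s$.

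The vector of row sums is $\alpha^0+\sum_sz_s\rho_s$, where $\alpha^0$ is a fixed integer vector. Prescribe it to be

$$\alpha'=\alpha^0+\sum_{i=1}^n\delta_i(u_i-u_0).$$

The vectors $u_i-u_0$ are linearly independent, so this condition is equivalent to $Ez=\delta$.

Thus $T\cong\Pi$. The same description, with $c_s$ and $\delta$ multiplied by $d$, matches the lattice points of $dT$ with those of $d\Pi$. Lemma 6 completes the proof. ∎

Every nonempty rational polytope takes the form in Proposition 8 after an integral translation and the introduction of slack variables. These operations preserve its Ehrhart function. This proves the first assertion of Theorem D.

To obtain $\theta$, apply Proposition 8 to

$$\Pi=\{(z_0,\dots,z_n)\in[0,1]^{n+1}: Mz_i=z_{i-1}\text{ for }1\le i\le n\}.$$

Here $\sum|E_{is}|=n(M+1)$, and $d\Pi$ has $1+\lfloor d/M^n\rfloor$ lattice points.

To obtain $\theta'$, replace the variable $z_0$ by the constant $1$. Then $d\Pi$ is the single point $(d/M,\dots,d/M^n)$, which is integral exactly when $M^n\mid d$. ∎
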